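# Broadcasting over Independent Parallel Channels without Secrecy: The Capacity Region Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter sends one message to a group of receivers, and a second message to a single receiver, over independent parallel channels. Every sub-channel is degraded, in an order that may vary between sub-channels. Khisti and Liu found the capacity region when each message must be hidden from the other group, and noted that the problem without secrecy is open. We show that it has no computable solution. No algorithm approximates the region to within any fixed number of bits, and no single-letter formula with computable cardinality bounds describes it. This holds for erasure sub-channels on which only the single receiver suffers noise. The region is also uncomputable for scalar Gaussian sub-channels and for block fading.

## I. Introduction

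Parallel degraded channels are the basic model of a downlink divided in frequency or time. El Gamal [2] determined their capacity region for two receivers. Khisti and Liu [1] considered $K$ receivers that want one message and a further receiver that wants another. When each message must be secret from the other group, they proved that superposition coding is optimal and obtained a single-letter region. They also pointed out that without secrecy only the corner points are known. In related work, reference [3] treats compound channels in which one group is degraded with respect to the other, and reference [4] shows that Marton's inner bound is not tight for general broadcast channels.

In this paper we answer the question left in [1]. Once secrecy is removed, the capacity region cannot be computed. The same channels therefore have a single-letter region with secrecy and none without it. This also gives a negative answer, in this model, to Körner's question [5] of whether capacity regions admit computable characterizations.

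The mechanism is as follows. The single receiver sees each transmitted letter with a small probability $\eta$. Its rate is limited by the entropy of the signal intended for the other group, as observed through these erasures. To second order in $\eta$, that entropy is lowered by dependence between *individual letters* of different sub-channels. The other receivers cap the *total* dependence between sub-channels. At a suitable rate pair, a code must therefore realize all permitted dependence letter by letter, and the matchings between letters form a family of permutations. In the Gaussian case orthogonal matrices take their place. We then use, as black boxes, the undecidability theorems of [11], [12] and [13].

Uncomputability of capacity is known for channels with memory [6], [7]. Exact feasibility questions for network codes and entropy vectors are undecidable [8]–[10], but this does not rule out approximation. Our encoding of group elements by sums of independent variables follows the Dowling-geometry constructions of [9]. The converse also borrows the device of revealing a small random sample [14] and the argument of Friedgut, Kalai and Naor [15].

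## II. Problem Statement and Main Results

### A. Independent Parallel Channels

There are $M$ independent memoryless sub-channels, $K$ receivers in group 1, and one receiver in group 2. On each sub-channel the $K+1$ outputs can be ordered into a Markov chain starting at the input. A code of length $n$ maps independent uniform messages $(m_1,m_2)$ of rates $(R_1,R_2)$ to an input sequence. Every receiver in group 1 must decode $m_1$, and the group 2 receiver must decode $m_2$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing error probability. This is the model of [1] with the secrecy constraints deleted.

An *erasure network* is the following special case. Each sub-channel has an input alphabet $\{0,1\}^d$, and we call $d$ its width. Each group 1 receiver sees that input either exactly or not at all. The group 2 receiver sees it with a given rational probability, and sees an erasure otherwise.

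**Theorem 1.** There is no algorithm that, given an erasure network and a rational pair $(R_1,R_2)$, halts exactly when $(R_1,R_2)\notin\mathcal C$.

The coding theorem and converse behind Theorem 1 are in Sections III and IV.

**Corollary 1.** For erasure networks:

1. For no constant $c$ can an algorithm approximate $\mathcal C$ to within Hausdorff distance $c$.
2. There is no single-letter or finite-letter characterization of $\mathcal C$ with computable cardinality bounds.

In part 2, a characterization is a finite list of auxiliary alphabets, polynomial equations on a joint distribution, and non-strict linear inequalities in rates and entropies. The list has rational coefficients and is computed from the channel.

*Proof.* The product of $L$ copies of a network has region $L\mathcal C$. Accuracy $c$ would therefore give accuracy $c/L$ for all $L$, and would detect every pair outside the closed set $\mathcal C$. A characterization would also detect every such pair, because infeasibility of computable continuous constraints on a simplex is certified by a sufficiently fine grid. ∎

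With secrecy, [1, Theorem 1] is a characterization of exactly this kind.

### B. Gaussian Channels

Now let sub-channel $i$ have a real input with average power at most $P_i$. Each receiver observes this input in additive Gaussian noise, or does not observe it. Powers and noise variances are rational.

**Theorem 2.** There is no algorithm that, given a parallel Gaussian channel and a rational pair, halts exactly when the pair is outside $\mathcal C$.

The proof is in Section V. Part 1 of Corollary 1 follows for these channels in the same way.

### C. Fading Channels

**Corollary 2.** Theorem 2 also holds under a total power constraint. It holds for block fading with finitely many states, known to all terminals, under a long-term power constraint.

The proof is in Section VI.

## III. Coding Theorem

### A. Subgroup Tests

A *subgroup test* consists of a finite set $\Sigma$, a finite set $\mathcal W$ of words in the free group on $\Sigma$, and a function $\pi$ from subsets of $\mathcal W$ to rationals in $[0,1]$. Consider an action of the free group on a finite set. Its value is the average, over points, of $\pi(\{w\in\mathcal W: w\text{ fixes the point}\})$. Let $\mathrm{val}$ be the supremum over all finite actions. This is the sofic value of [11].

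**Fact 1** ([11], [12]). No algorithm, given a test and a rational $\varepsilon>0$, computes $\mathrm{val}$ to within $\varepsilon$.

Let $\Gamma$ be the graph with one triangle for each generator, the triangles sharing only a vertex $o$. A *cover* of a graph replaces every vertex by a fiber of a fixed size, called the degree, and every edge by a perfect matching between fibers. Each word traces a closed walk at $o$. Lifting walks to a cover of $\Gamma$ gives an action on the fiber of $o$, and every finite action arises in this way.

Let $\nu$ be three times the largest word length. A *type* is a connected rooted graph $\Delta$ of radius at most $\nu$, with a locally injective homomorphism $\alpha\mapsto\bar\alpha$ to $\Gamma$. We require that the root maps to $o$ and that the walk of every $w\in\mathcal W$ lifts from the root. There are finitely many types, and they can be listed. Let $\pi(\Delta)$ be $\pi$ of the set of words whose lifts return to the root. A copy of $\Delta$ in a cover means an embedding that respects the maps to $\Gamma$. The root of any copy contributes exactly $\pi(\Delta)$ to the value.

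A *profile* consists of an integer $\ell$ and types $\Delta_1,\dots,\Delta_c$ with $c\le\ell$. Its *weight* is $\ell^{-1}\sum_j\pi(\Delta_j)$. It is *realized* if, for some $N$, a cover of degree $\ell N$ contains $N$ copies of each $\Delta_j$, such that:

- for each $j$, the copies of $\Delta_j$ are pairwise disjoint and non-adjacent;
- all $cN$ roots are distinct.

By greedy coloring, there is a computable constant $B$ with the following property. In any cover, the fiber of $o$ splits into at most $B$ parts, in each of which the points have isomorphic $\nu$-balls and mutual distances above $2\nu+1$. Take $\ell$ disjoint copies of a cover of degree $N$ and cut each part into blocks of size $N$. Fewer than $BN$ points are left over. Hence, for every $\ell$,

$$\text{an action of value }v\text{ yields a realized profile of weight at least }v-B/\ell. \tag{1}$$

### B. Channel Construction

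Fix a profile. We define a set $\mathcal A$ of *strings*, each with a width and a length.

- Each vertex $\alpha$ of $\Gamma,\Delta_1,\dots,\Delta_c$ has a string $V_\alpha$ of width 1.
- Each edge $\alpha\beta$ of these graphs has a string $D_{\alpha\beta}$ of width 1 and a string $P_{\alpha\beta}$ of width 2.
- Each $\Delta_j$ has a string $Q_j$, whose width is the number of vertices of $\Delta_j$.

The strings of $\Gamma$ have length $\ell$, and all others have length 1. Let $A=|\mathcal A|$, and let $d$ be the largest width.

The following pairs are *nested*, written $b\prec a$. In each case $b$ has width 1.

- $V_\alpha,V_\beta,D_{\alpha\beta}\prec P_{\alpha\beta}$ for every edge.
- $V_\alpha\prec V_{\bar\alpha}$ and $D_{\alpha\beta}\prec D_{\bar\alpha\bar\beta}$ for the vertices and edges of each $\Delta_j$.
- $V_\alpha,D_{\alpha\beta}\prec Q_j$ for the vertices and edges of $\Delta_j$.

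The following sets of strings are *free*.

- Every singleton, and the three pairs within each $\{V_\alpha,V_\beta,D_{\alpha\beta}\}$.
- The set of all vertex strings of $\Gamma$, and the set of all vertex strings of any one $\Delta_j$.
- The set of vertex strings of the $c$ roots.

Choose an integer $q\ge4dA$ and put $\eta=1/q$. A string $a$ of length $\ell_a$ and width $d_a$ consists of $q\ell_a$ sub-channels of width $d_a$. It carries $u_a=q\ell_ad_a$ bits per use. Put $u=\sum_a u_a$.

A *table* assigns to each pair of strings an integer $0\le J_{ab}\le\min(u_a,u_b)$, with $J_{ab}=u_b$ if $b\prec a$, and $J_{ab}=0$ if the pair is free. There are finitely many tables for each $q$. Let $J$ be the sum of $J_{ab}$ over unordered pairs, and set

$$r(\{a,b\})=u_a+u_b-J_{ab},\qquad r(S)=\sum_{a\in S}u_a\quad\text{for free }S .$$

Group 1 has one receiver for each set $S$ that is a pair or is free. This receiver sees the strings in $S$, a set of $u$ binary *control* sub-channels common to the whole group, and $u-r(S)$ binary sub-channels of its own. The group 2 receiver sees each string letter with probability $\eta$, each control letter with probability $1/2$, and nothing else. The rate pair of interest is

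$$R_1=u,\qquad R_2=\frac u2+\eta^2J-\kappa\eta^3q,\qquad\text{where }\ \kappa=A^2+2dA^2u/q. \tag{2}$$

Note that $\kappa$ does not depend on $q$, that $J\le Au$, and that $0<R_2<u$.

### C. Superposition Code

For a collection of letters $X$, let $X^p$ denote the sub-collection that retains each letter independently with probability $p$. Entropies are always conditioned on the retained set.

**Lemma 1.** If the profile is realized, then for every $q\ge 4dA$ there is a table for which the pair (2) lies in $\mathcal C$.

*Proof.* Taking disjoint copies of the cover, we may assume $N=qn_0$. Put independent uniform bits on its vertices, and fill the strings over $n_0$ channel uses as follows.

The string $V_\alpha$ lists the bits in the fiber of $\alpha$. The strings $D_{\alpha\beta}$ and $P_{\alpha\beta}$ list the sums and the pairs of bits along the lifts of $\alpha\beta$. The strings of $\Delta_j$ do the same on the $N$ copies of $\Delta_j$, and each letter of $Q_j$ lists all the bits of one copy. Call the result $X$. Every free set is uniformly distributed, and $X_b$ is a function of $X_a$ when $b\prec a$.

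Identify a letter or a string with the span of its linear forms. We claim that the intersection of two strings is spanned by intersections of single letters.

- For two strings other than $D$-strings, the intersection is spanned by their common vertices.
- Two $D$-strings over the same edge of $\Gamma$ meet in the span of their common edges. Over different edges, their union is a forest and they meet in zero.
- A $D$-string meets any other kind of string in the span of those edges that have both ends in it. Both ends then lie in one letter, because the copies of a type are non-adjacent.

Let $J_{ab}=\lceil\dim(a\cap b)/n_0\rceil$. This is a table, and $H(X_S)\ge n_0r(S)$ for every receiver $S$.

Two letters share a vertex with at most $2dA$ other letters. So with probability at least $\eta^2(1-2dA\eta)$, both are retained and none of those others is. Intersecting pairs isolated in this way are disjoint, and each lowers the rank of $X^\eta$ by the dimension of its intersection. By the claim,

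$$H(X^\eta)/n_0\le\eta u-\eta^2(1-2dA\eta)(J-A^2)\le\eta u-\eta^2J+\kappa\eta^3q .$$

Now use superposition coding [20] on blocks of $n_0$ uses. The cloud centers carry $m_2$ and are uniform on the strings and the control sub-channels. The satellite codewords carry $m_1$. They add independent copies of $X$ to the strings and are uniform on the private sub-channels.

The group 2 receiver decodes the cloud center at any rate below $u/2+\eta u-H(X^\eta)/n_0$, which is at least $R_2$. Receiver $S$ decodes it from the control sub-channels, since $R_2<u$. It then decodes $m_1$ at any rate below $H(X_S)/n_0+u-r(S)$, which is at least $R_1$. ∎

## IV. Converse

**Lemma 2.** Suppose that for infinitely many $q$ there is a table for which the pair (2) lies in $\mathcal C$. Then the weight of the profile is at most $\mathrm{val}$.

We let $q\to\infty$ through these values. Implied constants depend only on the profile. For each $q$, take a code with rates within $\eta^3$ of (2). Choose its length $n$ so that the terms from Fano's inequality are below $\eta^3N$, where $N=qn$. Let $X_a$ be the $\ell_aN$ letters sent on string $a$.

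### A. Entropy Constraints

The derivative of $p\mapsto H(X^p|U)$ is $\sum_iH(X_i|X^p_{\setminus i},U)$, which is nonincreasing. So this function is concave, and

$$H(X^p|U)\ge pH(X|U). \tag{3}$$

Let $\zeta$ consist of $m_2$ and the control inputs, and let $t=H(\zeta|m_2)$. Fano's inequality at receiver $S$, conditioned on $m_2$, gives

$$H(X_S|\zeta)\ge n\,r(S)-t-O(\eta^3N). \tag{4}$$

Given its erasure pattern, the group 2 output has entropy at most $n(u/2+\eta u)$. Given also $m_2$, it has entropy at least $t/2+H(X^\eta|\zeta)$, by (3). Hence

$$t/2+H(X^\eta|\zeta)\le n(\eta u-\eta^2J)+O(\eta^3N). \tag{5}$$

Put $p_S=\eta^{|S|}(1-\eta)^{A-|S|}$ for $S\subseteq\mathcal A$. Applying (3) to one string at a time gives $H(X^\eta|\zeta)\ge\sum_Sp_SH(X_S|\zeta)$. Direct expansion gives

$$\sum_{1\le|S|\le2}p_S\,n\,r(S)=n(\eta u-\eta^2J)+O(\eta^3N).$$

Together with (4) and (5), this shows $(1/2-A\eta)t=O(\eta^3N)$. Therefore

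$$H(X_S|\zeta)\ge n\sum_{a\in S}u_a-O(\eta^3N)\qquad\text{for every free }S. \tag{6}$$

Next fix $b\prec a$. Apply (3) to all strings other than $a$ and $b$. Apply it to $a$ and $b$ only in the terms where some other string is kept. This gives

$$H(X^\eta|\zeta)\ge(1-\eta)^{A-2}H(X_a^\eta,X_b^\eta|\zeta)+\sum_{S\not\subseteq\{a,b\}}p_SH(X_S|\zeta).$$

The same comparison now yields $H(X_a^\eta,X_b^\eta|\zeta)\le n(\eta u_a+\eta u_b-\eta^2u_b)+O(\eta^3N)$. Using (3) and (6) on each string separately, we obtain

$$I(X_a^\eta;X_b^\eta|\zeta)\ge\eta^2nu_b-O(\eta^3N). \tag{7}$$

### B. Dependence Is Letter by Letter

In this subsection write $X=(X_i)$ for $X_a$, and $Y=(Y_l)$ for $X_b$ with values $\pm1$. The string $Y$ has $n_Y=nu_b$ letters. A *wiring* assigns to each $l$ a *host* $\phi(l)$ and a function $g_l$ on the alphabet of $X$.

**Lemma 3.** There is a random wiring $\Phi$, generated from $(X,Y,\zeta)$ and independent randomness, such that $Y_l=g_l(X_{\phi(l)})$ for all $l$, and $I(\Phi;X,Y|\zeta)=o(N)$.

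*Proof.* Let $h(g)$ be the entropy of a $\pm1$ variable with mean $g$. Then $g^2/2\le1-h(g)\le g^2$, and the second inequality is strict unless $g\in\{0,\pm1\}$. Expectations below include a uniform index $l$. By (6), every variable $U$ satisfies

$$\mathbb E\big(\mathbb E[Y_l|U,\zeta]\big)^2\le 2I(U;Y|\zeta)/n_Y+o(1). \tag{8}$$

A *$p$-random* set contains each index independently with probability $p$. Let $T$ be an $\eta$-random set of letters of $Y$, and put $\Xi=(\zeta,T,Y_T)$. For a set $S$ of letters of $X$, define

$$G(S)=\mathbb E[Y_l\,|\,\Xi,X_S].$$

*Step 1: the estimates are polarized.* Let $p\ge\eta$, and condition on $\zeta$ throughout. Concavity gives $H(X^p|Y^\eta)\le(p/\eta)H(X^\eta|Y^\eta)$. With (3), (6) and (7), this implies $I(X^p;Y^\eta)\ge p\eta n_Y-O(\eta^2N)$. By concavity again,

$$\sum_lH(Y_l|X^p,Y^\eta_{\setminus l})\le\eta^{-1}H(Y^\eta|X^p)\le(1-p)n_Y+O(\eta N).$$

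So for $p$-random $S$,

$$\mathbb E\,G(S)^2\ge\mathbb E[1-h(G(S))]\ge p-o(1). \tag{9}$$

Now let $S$ and $S'$ be disjoint. Draw $Y'$ from the conditional law of $Y$ given $(\Xi,X_{S'})$. By (6),

$$I(Y';\Xi,X_S|\zeta)\le 2\,\mathbb E|T|+I(X_S;X_{S'}|\zeta)=o(N).$$

Applying (8) to $Y'$ gives, uniformly in $S$ and $S'$,

$$\mathbb E\,G(S)G(S')=\mathbb E\,G(S)Y'_l=o(1). \tag{10}$$

Partition the letters at random into two or three parts $S_j$, with densities $p_j\ge\eta$. By (10),

$$0\le\mathbb E\Big(Y_l-\sum_jG(S_j)\Big)^2=1-\sum_j\mathbb E\,G(S_j)^2+o(1).$$

Since $\sum_jp_j=1$, both inequalities in (9) are tight up to $o(1)$, and $Y_l=\sum_jG(S_j)+o(1)$ in $L^2$. Tightness forces $G(S)$ to be within $o(1)$ of $\{0,\pm1\}$ in $L^2$. A posterior mean near $\pm1$ has the correct sign with high probability. Hence $f(S):=Y_lG(S)$ is within $o(1)$ of $\{0,1\}$ in $L^2$.

*Step 2: $f$ is nearly affine in the indicators of $S$.* Fix $0<\theta<1/8$, and write $\partial_if(S)=f(S\cup i)-f(S\setminus i)$. By the martingale property, the derivative in $p$ of $\mathbb E\,G(S)^2$ is $\sum_i\mathbb E(\partial_if)^2$. Since $\mathbb E\,G(S)^2=p+o(1)$, the mean value theorem gives $p\in[\theta,2\theta]$ with

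$$\sum_i\mathbb E(\partial_if)^2=1+o(1). \tag{11}$$

Let $S$ and $S'$ be independent and $p$-random. Comparing the partitions $\{S,S^c\}$ and $\{S\cap S',S\setminus S',S^c\}$ shows that $G(S)=G(S\cap S')+G(S\setminus S')+o(1)$ in $L^2$. The same holds for $S'$. By (10), $\mathbb Ef(S)f(S')=p^2+o(1)$. Also $\mathbb Ef=\mathbb Ef^2=p+o(1)$.

Condition on everything except $S$, and expand $f$ in the $p$-biased Fourier basis [16], with coefficients $\hat f(I)$. The moments just computed show that $\hat f(\emptyset)=p+o(1)$ in $L^2$, and that

$$\mathbb E\sum_{I\ne\emptyset}\hat f(I)^2=p(1-p)+o(1).$$

By (11), $\mathbb E\sum_I|I|\hat f(I)^2$ has the same value. Hence $\mathbb E\sum_{|I|\ge2}|I|\hat f(I)^2=o(1)$. Thus $f$ is within $o(1)$ in $L^2$ of its affine part

$$f_1=\hat f(\emptyset)+\sum_ia_i(1_{i\in S}-p),$$

and $\sum_i\mathbb E(\partial_if-a_i)^2=o(1)$.

*Step 3: one letter dominates.* With probability $1-o(1)$ over the conditioning, $\sum_ia_i^2=1+o(1)$, and $f_1^2-f_1$ tends to zero in probability over $S$. This polynomial has degree two. By hypercontractivity [16], its fourth moment is at most a constant, depending on $\theta$, times the square of its second moment. The Paley–Zygmund inequality then shows that it tends to zero in $L^2$.

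Its degree-two part gives $\sum_{i<j}a_i^2a_j^2=o(1)$. So one coefficient is $\pm1+o(1)$, and the squares of the others sum to $o(1)$. The sign is positive, since otherwise $f_1$ would take a value near $2p-1$ with probability about $p$.

Put $\Xi'=(\Xi,S,X_S)$. Call a letter $i\notin S$ *confident about $l$* if $|\partial_iG(S)|>1/2$, and call the sign of $\partial_iG(S)$ its *guess*. Both are determined by $(\Xi',X_i,l)$. We have shown that, with probability at least $1-2\theta-o(1)$, exactly one letter is confident about $l$ and its guess equals $Y_l$. By (11), the expected number of letters confident about $l$ is at most 5.

*Step 4: the confident letter can be chosen from $\Xi'$ alone.* Below, $\delta$ denotes any quantity whose upper limit as $q\to\infty$ tends to zero with $\theta$. Note that $I(\Xi';X,Y|\zeta)=O(\theta N)+o(N)$.

Let $L=\theta^{-1/4}$, and let $U$ be the set of letters that are confident about more than $L$ indices. Then $\mathbb E|U|\le5n_Y/L$, so $H(U,X_U)=\delta N$. By (8), any guess of $Y_l$ made from $(\Xi',U,X_U)$ has correlation at most $\delta$ with $Y_l$. Hence the unique confident letter lies in $U$ with probability at most $\delta$.

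We may therefore declare a letter not confident whenever its value would place it in $U$, or has conditional probability zero. With probability $1-\delta$ there is still exactly one confident letter, and it is correct. Changing one letter now affects at most $2L$ indices $l$.

Given $\Xi'$, the law of $X$ has average divergence $O(\theta N)+o(N)$ from the uniform law. Marton's transportation inequality [17] couples $X$ to a uniform string $\tilde X$ with $O(\sqrt\theta N)+o(N)$ expected disagreements. Since $L\sqrt\theta\to0$, exactly one letter of $\tilde X$ is confident about $l$ with probability $1-\delta$.

Given $(\Xi',l)$, the confidence events for the letters of $\tilde X$ are independent, and their probabilities are multiples of $2^{-d}$. Unless one of them is certain, their number differs from one with probability at least $2^{-d}$. So, outside a fraction $\delta$ of the pairs $(\Xi',l)$, some letter is confident whatever its value. Take it as $\phi(l)$, and take its guess as $g_l$. Choose arbitrarily for the remaining pairs.

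This wiring is determined by $\Xi'$ and errs on an expected fraction $\delta$ of the indices. Negate $g_l$ wherever it errs. The error pattern has entropy $\delta N$, so $I(\Phi;X,Y|\zeta)=\delta N$. Finally, let $\theta\to0$ slowly. ∎

### C. Recovering the Cover

Generate a wiring for every nested pair, independently given $(X,\zeta)$. Together they carry $o(N)$ information about $X$. By (6), we can fix a value of $\zeta$ and of the wirings under which every free set has entropy within $\varepsilon N$ of its maximum, where $\varepsilon=o(1)$. Under this conditional law, the wirings are deterministic and hold exactly. Below, "almost all" means all but $O(\varepsilon N)$, and binary letters again take values in $\{0,1\}$.

We repeatedly use one count. Suppose the binary letters of a free set are hosted in letters of width $w$, and host $\lambda$ receives $b_\lambda$ of them. Their entropy is at most $\sum_\lambda\min(b_\lambda,w)$. Therefore

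$$\sum_\lambda(b_\lambda-w)^+\le\varepsilon N. \tag{12}$$

In particular, almost all of these letters have a host with $b_\lambda\le w$. Almost all of them are also non-constant.

*Edges.* Apply (12) to the three free pairs hosted in $P_{\alpha\beta}$. For each pair the average load is two. So almost all letters of $P_{\alpha\beta}$ host exactly one letter from each of $V_\alpha$, $V_\beta$ and $D_{\alpha\beta}$.

For almost all such hosts, each pair among the three hosted bits takes all four values, since each exception costs $2-\log_23$ bits of entropy. The three bits then define the three balanced partitions of a four-point set, so their sum is constant. Join the hosted letters of $V_\alpha$ and $V_\beta$, and call this a *good edge*.

Extend the good edges arbitrarily to perfect matchings. We obtain a cover $\tilde\Gamma$ of degree $\ell N$ and covers $\tilde\Delta_j$ of degree $N$. Their vertices are the letters of the $V$-strings.

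*Maps.* The wirings $V_\alpha\prec V_{\bar\alpha}$ define maps $\psi$ from the vertices of each $\tilde\Delta_j$ to those of $\tilde\Gamma$. A non-constant letter equals its image up to a constant. By (12), $\psi$ is injective on almost all vertices of each $\tilde\Delta_j$. It is also injective on almost all of the $cN$ vertices over the roots.

Fix an edge $\alpha\beta$ of $\Delta_j$. For almost all good edges $ii'$ over it, the corresponding letter of $D_{\alpha\beta}$ equals, up to a constant, the letter of a good edge $kk'$ of $\tilde\Gamma$. By (12), these edges $kk'$ may be taken distinct. The sum of the bits at $\psi(i),\psi(i'),k,k'$ is then constant.

This relation is nontrivial unless $\{\psi(i),\psi(i')\}=\{k,k'\}$. After discarding the exceptions to injectivity, each vertex occurs in at most two of these relations. So a fixed fraction of the nontrivial ones have disjoint supports, and each of those costs one bit of the entropy of the vertex strings of $\Gamma$. Hence $\psi$ maps almost all edges to edges.

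*Cycles.* Let $w$ be the width of $Q_j$. Consider a good edge of $\tilde\Delta_j$ whose three letters are non-constant. If their hosts in $Q_j$ are not all equal, some host $\lambda$ holds exactly one of them. A non-constant function of $\lambda$ is then determined by at most two other letters of $Q_j$. Given those letters, $\lambda$ has entropy at most $\log_2(2^w-1)$.

In a random ordering of the letters, $\lambda$ follows those letters with probability at least $1/3$. The chain rule and the near-maximal entropy of $Q_j$ show that there are only $O(\varepsilon N)$ such hosts $\lambda$. By (12), almost all edges of $\tilde\Delta_j$ therefore have both ends in the same host.

For almost all vertices $i$ over the root, the ball of radius $w$ about $i$ thus lies in one host. By (12), this ball has at most $w$ vertices. The ball of radius $w-1$ already contains a vertex over each of the $w$ vertices of $\Delta_j$. So the component of $i$ is a single copy of $\Delta_j$, and for almost all $i$ the map $\psi$ embeds it in $\tilde\Gamma$.

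The images of the roots are almost all distinct. The action defined by $\tilde\Gamma$ therefore has value at least $\ell^{-1}\sum_j\pi(\Delta_j)-O(\varepsilon)$. This proves Lemma 2. ∎

### D. Proof of Theorem 1

Suppose such an algorithm exists. Call a profile *refuted* if, for some $q\ge 4dA$, every table gives a pair (2) outside $\mathcal C$. The refuted profiles can then be enumerated. By Lemma 1, a realized profile is never refuted. By Lemma 2, every profile of weight above $\mathrm{val}$ is refuted.

Fix $\ell$. At any stage of the enumeration, take the largest weight of a profile not yet refuted, and add $B/\ell$. By (1), this is an upper bound on $\mathrm{val}$. It is eventually at most $\mathrm{val}+B/\ell$. Letting $\ell$ vary, we obtain computable upper bounds converging to $\mathrm{val}$. Enumerating finite actions gives lower bounds converging to $\mathrm{val}$. This contradicts Fact 1. ∎

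## V. Gaussian Channels

We use natural logarithms in this section.

### A. Channel Construction

Fix a graph with $A$ vertices and a rational $0<\rho\le1/(4A)$. Let $\rho_{aa}=1$, let $\rho_{ab}=\rho$ on edges, and let $\rho_{ab}=0$ otherwise. Put $\Lambda_a=\sum_b\rho_{ab}^2$ and $\Lambda=\sum_a\Lambda_a$.

A *connection* $O$ of dimension $n$ assigns orthogonal $n\times n$ matrices $O_{ab}=O_{ba}^T$ to the edges. Let $\mathbf K(O)$ be the block matrix with identity diagonal blocks, blocks $\rho O_{ab}$ on edges, and zero blocks elsewhere. Its eigenvalues lie in $[3/4,5/4]$.

Let $\mathcal S$ consist of all singletons, all pairs, and the vertex sets of some cycles. Put $r(\{a\})=0$ and $r(\{a,b\})=\ln(1-\rho_{ab}^2)$. Give each cycle a rational threshold $r(S)\le0$. For rational $0<\gamma\le1/(10A)$, define a channel as follows.

- Vertex $a$ is a sub-channel of power $3/2$. Let $y_a$ be its input plus noise of variance $1/2$. The group 1 receiver indexed by $S\in\mathcal S$ sees $y_a$ for $a\in S$. The group 2 receiver sees $\sqrt\gamma\,y_a$ plus unit noise.
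- A control sub-channel has power 2. All of group 1 sees $y_0$, the input plus unit noise. The group 2 receiver sees $z_0$, which is $y_0$ plus further unit noise.
- Receiver $S$ has a private sub-channel. Its capacity exceeds $A-\frac12(r(S)+|S|\ln2)$ by an amount in $[0,\gamma^3]$.

Let $R_1=A$, and let $R_2$ be a rational number at most $\gamma^3$ below

$$\tfrac12\ln2+\tfrac A2\ln(1+2\gamma)-\tfrac12\big(\gamma A-\tfrac12\gamma^2\Lambda+A\gamma^3\big).$$

**Lemma 4.**

(a) If a connection satisfies $\frac1n\ln\det\mathbf K(O)_S\ge r(S)$ for all $S\in\mathcal S$, then $(R_1,R_2)\in\mathcal C$ for every $\gamma$ in the stated range.

(b) If $(R_1,R_2)\in\mathcal C$ for arbitrarily small $\gamma$, then there are random connections with $\frac1n\mathbb E\ln\det\mathbf K(O)_S\ge r(S)-o(1)$ for all $S\in\mathcal S$.

*Proof of (a).* Use superposition on blocks of $n$ uses. The Gaussian cloud centers have covariance $2I-\mathbf K$ on the vertex sub-channels and full power on the control sub-channel. The satellites have covariance $\mathbf K-I/2$ and full power on the private sub-channels.

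The group 2 receiver decodes $m_2$, because

$$\tfrac1n\ln\det(I+\gamma\mathbf K)\le\gamma A-\tfrac12\gamma^2\Lambda+A\gamma^3.$$

Receiver $S$ decodes $m_2$ from $y_0$, since $R_2<\frac12\ln3$. The sub-channels in $S$ then supply rate at least $\frac12(r(S)+|S|\ln2)$, and its private sub-channel supplies the rest of $R_1$. ∎

### B. Converse: Estimation Errors

We now prove (b), letting $\gamma\to0$. Take a code whose rate losses and Fano terms are $O(\gamma^3)$ per use, and let $n$ be its length. Put $\zeta=(m_2,y_0)$ and $y=(y_a)\in\mathbb R^{An}$. Let $Z_s$ be $\sqrt s\,y$ plus standard Gaussian noise. Conditioning on $\zeta$ throughout, define

$$F(s)=\tfrac2nI(y;Z_s),\qquad e_a(s)=\tfrac1n\operatorname{mmse}(y_a|Z_s),\qquad \bar h(S|\cdot)=\tfrac2nh(y_S|\cdot)-|S|\ln2\pi e .$$

The entropy power $N_a(s)=\exp\bar h(a|Z_s)$ is at most $e_a(s)$. We use the identities [18], [19]

$$F'(s)=\sum_ae_a(s),\qquad -\sum_ae_a'(s)=\tfrac1n\mathbb E\|\operatorname{Cov}(y|Z_s)\|_F^2 .$$

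They apply because $y$ is conditionally a finite Gaussian mixture.

Let $e^{2t}\ge1$ be the entropy power of $y_0$ given $m_2$. By the entropy power inequality, that of $z_0$ is at least $e^{2t}+1\ge2e^t$. Fano's inequality for the two groups then gives

$$\bar h(S)\ge r(S)-2t-O(\gamma^3),\qquad t+F(\gamma)\le\gamma A-\tfrac12\gamma^2\Lambda+O(\gamma^3). \tag{13}$$

Thus $t$ and $F(\gamma)$ are $O(\gamma)$, and for $s\le\gamma$,

$$\bar h(S|Z_s)\ge r(S)-O(\gamma). \tag{14}$$

In particular $e_a(s)\ge1-O(\gamma)$. Integrating this and comparing with (13), we get $t=O(\gamma^2)$ and $F(s)\le sA+O(\gamma^2)$. Since $\gamma\sum_ae_a(\gamma)\le F(\gamma)$, we also get $e_a(\gamma)\le1+O(\gamma)$.

By (14) for pairs, $y_b$ has entropy power at least $1-\rho_{ab}^2-O(\gamma)$ given $(y_a,Z_\gamma)$. Therefore $\frac2nI(y;Z_s|y_a)\ge s(A-\Lambda_a)-O(\gamma^2)$. Subtracting from $F(s)$ gives $\frac2nI(y_a;Z_s)\le s\Lambda_a+O(\gamma^2)$, and so

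$$e_a(s)\ge N_a(s)\ge1-s\Lambda_a-O(\gamma^2).$$

By (13), the gap between the two ends of this inequality has integral $O(\gamma^3)$ over $[0,\gamma]$. As $e_a$ is nonincreasing, averaging over $[s-\gamma^{3/2},s]$ gives

$$e_a(s),\ N_a(s)=1-s\Lambda_a+O(\gamma^{3/2})\qquad\text{for }\gamma/8\le s\le\gamma. \tag{15}$$

### C. Converse: The Posterior Covariance

Let $W=(\zeta,Z_{\gamma/4})$. Let $Z'$ and $Z''$ be two further observations of $y$ at level $s$, with independent noises. Put

$$G'=\mathbb E[y|W,Z']-\mathbb E[y|W],\qquad C'=\operatorname{Cov}(y|W,Z'),$$

and define $G''$ and $C''$ likewise. By (15) and the mean value theorem, we can choose $s\in[\gamma/8,\gamma/4]$ such that

$$\mathbb E\|C'\|_F^2=(\Lambda+o(1))n,\qquad\mathbb E\|G'\|^2=(s\Lambda+o(\gamma))n. \tag{16}$$

By (15), we also have $I(Z';Z''|W)=2I(y;Z'|W)-I(y;Z',Z''|W)=O(\gamma^2)n$.

*Step 1: large eigenvalues are negligible.* Draw $y'$ from the law of $y$ given $(W,Z')$, and put $v=y'-\mathbb E[y|W]$. Given $(W,Z'')$, the law of $v_a$ has average divergence from $\mathcal N(0,e_a(\gamma/4)I)$ equal to

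$$\tfrac n2\ln\frac{e_a(\gamma/4)}{N_a(\gamma/4)}+I(y_a';Z''|W)=O(\gamma^{3/2})n .$$

Apply the inequality $\mathbb E_\mu f\le D(\mu\|\mu')+\ln\mathbb E_{\mu'}e^f$ to linear and quadratic $f$, one block at a time. For every orthogonal projection $P$ determined by $(W,Z'')$, this gives

$$\mathbb E\|\mathbb E[v|W,Z'']\|^2=O(\gamma^{3/2})n,\qquad\mathbb E\|Pv\|^2=O(\gamma^{3/2}n+\mathbb E\operatorname{rank}P). \tag{17}$$

The first bound and Cauchy–Schwarz give $\mathbb E\langle G',G''\rangle=\mathbb E\langle v,G''\rangle=o(\gamma)n$.

Given $(y,W)$, the vector $G'$ is a function of the noise $\xi$ in $Z'$, with Jacobian $\sqrt s\,C'$. Its conditional mean has expected squared norm $\mathbb E\langle G',G''\rangle=o(\gamma)n$. By (16), its expected conditional variance and its expected squared Jacobian norm both equal $(s\Lambda+o(\gamma))n$.

Expand $G'$ in Hermite polynomials of $\xi$. The variance gives each positive degree $k$ weight 1, while the squared Jacobian norm gives it weight $k$. So the degrees $k\ge2$ contribute $o(\gamma)n$ to both. With $\bar C=\mathbb E[C'|y,W]$, this says that

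$$\mathbb E\|G'-\sqrt s\,\bar C\xi\|^2=o(\gamma)n,\qquad\mathbb E\|C''-\bar C\|_F^2=o(n).$$

Since $\xi$ is independent of $(\bar C,C'')$, we may replace $\bar C$ by $C''$ in the first bound.

Let $P$ project on the eigenvectors of $C''$ with eigenvalue above $\gamma^{-2/3}$. By (16), $\mathbb E\operatorname{rank}P=O(\gamma^{4/3})n$. Jensen's inequality and (17) give

$$s\,\mathbb E\|PC''\|_F^2\le2\,\mathbb E\|PG'\|^2+o(\gamma)n\le2\,\mathbb E\|Pv\|^2+o(\gamma)n=o(\gamma)n .$$

Now write $C=C''$ and $e_a=e_a(\gamma/4+s)$. By (15) and the Gaussian maximum entropy bound, the eigenvalues $\lambda$ of the diagonal block $C_{aa}$ satisfy

$$\mathbb E\sum_\lambda\big(\lambda/e_a-1-\ln(\lambda/e_a)\big)=O(\gamma^{3/2})n. \tag{18}$$

We have $C\preceq A\operatorname{diag}(C_{aa})$. So by (18), the eigenvalues of $C$ above $8A$ have expected sum $O(\gamma^{3/2})n$. Those between $8A$ and $\gamma^{-2/3}$ therefore contribute $O(\gamma^{5/6})n$ to $\mathbb E\|C\|_F^2$. In total, the eigenvalues above $8A$ contribute $o(n)$.

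By Weyl's inequalities, the eigenvalues of $C_{aa}$ above $16A$ then also have expected sum of squares $o(n)$. Using (18) for the others, we obtain

$$\mathbb E\|C_{aa}-I\|_F^2=o(n). \tag{19}$$

*Step 2: the off-diagonal blocks.* Let $\sigma_i$ be the singular values of $C_{ab}$. Let $\alpha_i$ and $\beta_i$ be the diagonal entries of $C_{aa}$ and $C_{bb}$ in the corresponding singular bases. By (19), $\mathbb E\sum_i|\alpha_i\beta_i-1|=o(n)$. Put

$$w_i=\frac{\alpha_i\beta_i-\sigma_i^2}{1-\rho_{ab}^2}.$$

Fischer's determinant inequality and (14) give $\mathbb E\sum_i\ln w_i\ge-o(n)$. As $\ln w\le w-1$, it follows that $\mathbb E\sum_i\sigma_i^2\le(\rho_{ab}^2+o(1))n$.

Summing over pairs and comparing with (16) and (19), we see that equality holds up to $o(n)$ for every pair. Hence $\mathbb E\sum_i(w_i-1-\ln w_i)=o(n)$. This implies $\mathbb E\sum_i|w_i-1|=o(n)$, and so $\mathbb E\sum_i(\sigma_i-\rho_{ab})^2=o(n)$.

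Let $O_{ab}$ be the orthogonal polar factor of $C_{ab}$. Then $\mathbb E\|C-\mathbf K(O)\|_F^2=o(n)$. By concavity,

$$\ln\det C_S\le\ln\det\mathbf K_S+\operatorname{tr}\big(\mathbf K_S^{-1}(C_S-\mathbf K_S)\big),$$

and the last term has expectation $o(n)$. By (14), $\mathbb E\ln\det C_S\ge n(r(S)-o(1))$. This proves (b). ∎

### D. Proof of Theorem 2

Let $\tau$ denote the normalized trace. A synchronous strategy for a two-player game assigns a finite-dimensional projective measurement $\{E_x^a\}$ to each question $x$. It answers $(a,b)$ to $(x,x')$ with probability $\tau(E_x^aE_{x'}^b)$.

**Fact 2** ([13]). From a Turing machine one can compute a game with the following property. If the machine halts, some synchronous strategy wins with probability 1. Otherwise every such strategy wins with probability at most $1/2$.

Encode the answers in binary, so that each measurement is a tuple of commuting Hermitian involutions. The winning probability is then a rational affine function of the traces of finitely many words in these involutions. Add the squares of the generators, and the commutators within each tuple, to obtain a list $w_1,\dots,w_k$.

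Let $\Pi\subseteq[-1,1]^k$ be the polytope on which the added words have trace 1 and the winning probability is 1. Let $\mathcal M$ be the closure of the set of vectors $(\tau(w_j(U)))_j$, where $U$ ranges over tuples of real orthogonal matrices of any dimension. Direct sums show that $\mathcal M$ is convex.

If the machine halts, writing a perfect strategy in real form gives a tuple whose trace vector is in $\Pi$. Conversely, a point of $\Pi\cap\mathcal M$ gives matrices that satisfy the involution and commutation relations approximately, in normalized Frobenius norm. Such matrices can be rounded to exact solutions [21], giving strategies with value tending to 1. So $\Pi\cap\mathcal M$ is empty exactly when the machine does not halt.

Take a bouquet of circles, one for each generator. Glue two annuli along the loop of each word $w_j$. Triangulate so that their free boundaries are chordless cycles with three and four edges respectively. We use the 1-skeleton as our graph. The cycles in $\mathcal S$ are the triangular faces and these boundaries.

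The *holonomy* $H$ of a cycle is the product of the matrices $O_{ab}$ along it. The complex retracts onto the bouquet. So every tuple $U$ gives a connection with trivial holonomy on the faces and holonomy conjugate to $w_j(U)$ on the boundaries for $w_j$.

Conversely, suppose every face has $\tau(H)\ge1-\varepsilon$. Let $U$ be the holonomies of the generating circles. The boundary traces are then within $O(\sqrt\varepsilon)$ of $\tau(w_j(U))$. This is because a fixed homotopy crosses a fixed number of faces, and $\|H-I\|_F^2/n=2-2\tau(H)$. The same holds in expectation for a random connection.

Expanding $\ln\det$ in closed walks gives, with absolute implied constants,

$$\tfrac1n\ln\det\mathbf K(O)_S=\begin{cases}-3\rho^2+2\rho^3\tau(H)+O(\rho^4)&\text{for a triangle},\\-4\rho^2-6\rho^4-2\rho^4\tau(H)+O(\rho^5)&\text{for a chordless square}.\end{cases}$$

Let $\theta$ range over a finite rational $\rho$-net of $\Pi$. Define $r(S)$ from these expansions, replacing $\tau(H)$ by 1 on faces and by $\theta_j$ on the boundaries for $w_j$. Subtract a fixed multiple of the error term, large enough to cover both the expansion and the spacing of the net. Up to $O(\rho)$, the triangles then bound the traces from below and the squares bound them from above.

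If the machine halts, then for all $\rho$ and $\gamma$ some $\theta$ gives a pair in $\mathcal C$, by Lemma 4(a).

Suppose it does not halt. Then for small $\rho$, no $\theta$ satisfies the conclusion of Lemma 4(b). Otherwise, as $\rho\to0$, the expected trace vectors would accumulate at a point of $\Pi\cap\mathcal M$. So for some $\rho$ and $\gamma$, every $\theta$ gives a pair outside $\mathcal C$.

An algorithm as in Theorem 2 would let us search for such $\rho$ and $\gamma$, and thereby recognize the machines that do not halt. This is impossible. ∎

## VI. Fading Channels

We prove Corollary 2. Write $\mathcal C(\mathbf P)$ for the region under the power vector $\mathbf P$. The set of pairs $(\mathbf R,\mathbf P)$ with $\mathbf R\in\mathcal C(\mathbf P)$ is closed, convex by time sharing, and increasing in $\mathbf P$.

By separation, $\mathbf R\notin\mathcal C(\mathbf P)$ if and only if there are positive rational weights $\lambda_i$ for which $\mathbf R$ is outside the region under the single constraint $\sum_i\lambda_iP_i'\le\sum_i\lambda_iP_i$. Rescaling the inputs turns this into a total power constraint. An algorithm for total power constraints, run on all choices of weights, would therefore contradict Theorem 2.

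Next consider complex block fading with $M$ equiprobable states. Let the squared gains in state $i$ be the inverse noise variances of sub-channel $i$, with gain zero for a receiver that does not observe it. Under long-term power $P$, the region is $2/M$ times that of the real parallel channel with total power $MP$. As in [1, Section VI], achievability follows by multiplexing over the states, and the converse by revealing the state sequence in advance. ∎

## VII. Conclusions

We have shown that broadcasting to one multicast group and one further receiver over parallel degraded channels has an uncomputable capacity region, in the erasure, Gaussian and fading settings. The secrecy constraints in [1] are thus essential to the existence of a single-letter answer. In our constructions the numbers of receivers and sub-channels grow with the instance. The results do not exclude a formula for a fixed small group size such as $K=2$, or for particular fading laws, and those cases remain open.

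## References

[1] A. Khisti and T. Liu, "Private broadcasting over independent parallel channels," arXiv:1212.6930.

[2] A. El Gamal, "Capacity of the product and sum of two unmatched broadcast channels," *Probl. Inf. Transm.*, vol. 16, 1980.

[3] H. Weingarten, T. Liu, S. Shamai, Y. Steinberg, and P. Viswanath, "The capacity region of the degraded multiple-input multiple-output compound broadcast channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

[5] J. Körner, "The concept of single-letterization in information theory," in *Open Problems in Communication and Computation*, Springer, 1987.

[6] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Communications*, vol. 9, 2018.

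[7] M. Agarwal, "Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels," arXiv:1804.05977.

[8] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[9] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," *Duke Math. J.*

[10] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302.

[11] L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[12] L. Bowen, M. Chapman, and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[13] Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, "MIP\*=RE," arXiv:2001.04383.

[14] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

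[15] E. Friedgut, G. Kalai, and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, vol. 29, 2002.

[16] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge Univ. Press, 2014.

[17] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[18] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[19] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[20] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge Univ. Press, 2011.

[21] W. T. Gowers and O. Hatami, "Inverse and stability theorems for approximate representations of finite groups," *Sbornik: Mathematics*, vol. 208, 2017.
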